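\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=black, citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bOne}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\barchi}{\overline{\chi}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\topo}{\mathrm{top}}
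\DeclareMathOperator{\PV}{PV}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Pic}{Pic}

\title{A counterexample to the Denef--Jacobs--Veys conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denef and Jacobs conjectured that the $p$-adic principal value integral of a multivalued differential form is zero whenever the associated local system has no cohomology, and Veys conjectured the same for motivic principal value integrals. We disprove both conjectures in every dimension $n \geq 3$. Our examples are rational varieties with good reduction everywhere, and their integrals are non-zero over every $p$-adic field. One step of the proof uses the description, due to Jensen, Kutler, and Usatine, of motivic zeta functions as sums over the lattice points of a Bergman fan. Subdividing the fan leaves such a sum unchanged, and we choose a subdivision that removes cohomology.
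\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that a principal value integral can be non-zero even though all of the cohomology attached to it vanishes. Principal value integrals were introduced by Langlands in his work on orbital integrals \cite{Langlands, LanglandsShelstad}. They also occur as residues of Igusa zeta functions, which is how they enter the monodromy conjecture. In an embedded resolution of a hypersurface, an exceptional divisor contributes a principal value integral to a residue, and it contributes the cohomology of a local system to the monodromy. A conjecture of Denef and Jacobs from 1998 \cite{DenefJacobs} predicts, for arbitrary smooth projective varieties, that an integral of this kind vanishes whenever the corresponding cohomology does.

One step in computing our integral uses an idea of Jensen, Kutler, and Usatine \cite{JKU}. They define the motivic zeta function of a matroid as a sum over the lattice points of its Bergman fan, so that different fan structures give different formulas for one function. The principal value integral of a form supported on a hyperplane arrangement is a sum of the same kind. The cohomology in the conjecture, on the other hand, depends on which lattice points are chosen to span rays. We use this freedom to remove the cohomology while keeping the integral.

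Throughout the paper, varieties are defined over a subfield of $\C$, and cohomology means singular cohomology of the complex points. We write $\bL$ for the class of the affine line in the Grothendieck ring $K_0(\Var_\C)$.

\subsection{Principal value integrals}

Let $X$ be a smooth projective variety of dimension $n$. A \textbf{multivalued form} on $X$ is a formal root $\eta = \omega^{1/d}$ of a non-zero rational section $\omega$ of $(\Omega_X^n)^{\otimes d}$. We write
\[
	\dv \eta = \tfrac{1}{d} \dv \omega = \sum_{i \in J} (\alpha_i - 1) D_i,
\]
and we call $\alpha_i \in \Q$ the \textbf{exponent} of $\eta$ along the prime divisor $D_i$. We say that $\eta$ is \textbf{admissible} if the support of $\dv \eta$ has simple normal crossings and $\eta$ has no logarithmic poles, that is, $\alpha_i \neq 0$ for all $i$. For $I \subseteq J$, let $D_I^\circ$ be the set of points that lie on $D_i$ exactly when $i \in I$.

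\begin{definition}[\cite{Veys07}]
\label{def:PV}
The \textbf{motivic principal value integral} of an admissible form $\eta$ is
\[
	\PV(X,\eta) = \bL^{-n} \sum_{I \subseteq J} [D_I^\circ] \prod_{i \in I} \frac{\bL - 1}{\bL^{\alpha_i} - 1}.
\]
It lies in the ring obtained from $K_0(\Var_\C)$ by adjoining $\bL^{\pm 1/d}$ and inverting $\bL^{j/d} - 1$ for all $j > 0$. The \textbf{topological principal value integral} is
\[
	\PV^\topo(X,\eta) = \sum_{I \subseteq J} \chi(D_I^\circ) \prod_{i \in I} \frac{1}{\alpha_i} \in \Q.
\]
\end{definition}

When $X$ and $\eta$ are defined over a $p$-adic field $K$, there is also Langlands' integral $\PV\!\int_{X(K)} |\eta|$, which we recall in Section~\ref{sec:padic}.

Let $U(\eta) \subseteq X$ be the complement of the support of $\dv \eta$. The analytic branches of $\eta$ span a complex local system $\cL(\eta)$ of rank one on $U(\eta)$.

\begin{conjecture}[Denef--Jacobs \cite{DenefJacobs}, Veys \cite{Veys06}]
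\label{conj}
Let $\eta$ be an admissible form on $X$, and suppose that $H^i(U(\eta), \cL(\eta)) = 0$ for all $i$.
\begin{enumerate}[(1)]
\item If $X$ and $\eta$ are defined over a number field, then $\PV\!\int_{X(K)} |\eta| = 0$ for all but finitely many non-archimedean completions $K$ of that field.
\item We have $\PV(X,\eta) = 0$.
\end{enumerate}
\end{conjecture}

Denef and Jacobs proposed (1) after proving a vanishing theorem for real principal value integrals. Veys formulated (2) and proved it for rational surfaces on which the support of $\dv \eta$ is connected \cite{Veys06}. In that case he needs only the hypothesis $\chi(U(\eta)) \leq 0$. More recently, Budur, Shi, and Zuo proved the conjecture for hyperplane arrangements \cite{BudurShiZuo}. For arrangements, the strong monodromy conjecture itself is now a theorem of Davis and Yang \cite{DavisYang}.

\subsection{The counterexample}

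Our main result is the following.

\begin{theorem}
\label{thm:main}
There is a smooth projective rational threefold $X$ over $\Q$ that carries, for every $\beta \in \Q \setminus \Z$, an admissible form $\eta$ with the following properties.
\begin{enumerate}[(1)]
\item The variety $U(\eta)$ is affine and has the integral cohomology of a circle, and
\[
	H^i(U(\eta), \cL(\eta)) = 0 \quad \text{for all } i.
\]
\item The motivic principal value integral is
\[
	\PV(X,\eta) = \frac{(\bL+1)(\bL^4-1)(\bL^6-1)(\bL^\beta-1)^2}{\bL^{1+\beta}\,(\bL^5-1)^2(\bL^{1+\beta}-1)(\bL^{1-\beta}-1)} \neq 0.
\]
\item For every prime $p$ and every finite extension $K$ of $\Q_p$, with residue field $\bF_q$, the integral $\PV\!\int_{X(K)}|\eta|$ is the value of this expression at $\bL = q$. In particular, it is non-zero.
\end{enumerate}
\end{theorem}

Taking products gives examples in higher dimensions.

\begin{corollary}
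\label{cor:alldim}
Both parts of Conjecture~\ref{conj} fail in every dimension $n \geq 3$, even when $X$ is rational and $U(\eta)$ is affine.
\end{corollary}

The complement of an affine open subset of a projective surface is connected. By the theorem of Veys, the corollary therefore does not extend to $n = 2$.

\begin{remark}
\label{rmk:scope}
Several exponents of our form are integers, some positive and some negative. Conjecture~\ref{conj} allows this, since it excludes only the exponent $0$. We do not know whether its conclusions hold when integer exponents are excluded as well. We also make no claim about the monodromy conjecture, where an eigenvalue missing from one exceptional divisor may be supplied by another.
\end{remark}

\subsection{Acyclic varieties}

The proof has two steps. For $R = \Z$ or $\Q$, we call a variety \textbf{$R$-acyclic} if it has the homology of a point with coefficients in $R$. The first step produces an acyclic surface whose volume form has non-zero integral. It comes from a subdivision of the Bergman fan of four general lines in $\bP^2$.

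\begin{theorem}
\label{thm:surface}
There is a smooth projective rational surface $Y$ over $\Q$, with a single-valued admissible form $\theta$, such that $U(\theta)$ is affine and $\Z$-acyclic, and
\[
	\PV(Y,\theta) = \frac{(\bL^4-1)(\bL^6-1)}{\bL\,(\bL^5-1)^2}.
\]
\end{theorem}

The local system $\cL(\theta)$ is trivial, so one cohomology group survives, namely $H^0$. The second step removes it at the cost of one dimension. For $a \in \Q \setminus \{0\}$, set
\[
	\gamma(a) = \frac{\bL - \bL^a}{\bL^a - 1}.
\]

\begin{theorem}
\label{thm:suspension}
Let $Y$ be a smooth projective variety of dimension $m \geq 2$, and let $\theta$ be a single-valued admissible form on $Y$ such that $S = U(\theta)$ is $\Q$-acyclic. Let $y \in S$, and let $X$ be the blow-up of $Y \times \bP^1$ at $(y,0)$. For $\beta \in \Q \setminus \Z$, let $\eta$ be the pullback to $X$ of
\[
	\theta \wedge t^{-m}(t-1)^\beta\, dt.
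\]
Then $\eta$ is admissible, $H^i(U(\eta),\cL(\eta)) = 0$ for all $i$, and
\[
	\PV(X,\eta) = \bL^{-2}\, \gamma(1-m)\, \gamma(1+\beta)\, \gamma(m-1-\beta)\, \PV(Y,\theta).
\]
If $S$ is affine, then so is $U(\eta)$. If $S$ is $\Z$-acyclic, then $U(\eta)$ has the integral cohomology of a circle.
\end{theorem}

The geometric operations in both steps come from affine geometry. The first contractible surface other than $\bA^2$ was found by Ramanujam \cite{Ramanujam}, and the method of obtaining acyclic surfaces by cutting the cycles of a line arrangement is due to tom Dieck and Petrie \cite{tomDieckPetrie}. The variety $U(\eta)$ in Theorem~\ref{thm:suspension} is an affine modification in the sense of Kaliman and Zaidenberg \cite{KalimanZaidenberg}, who use such modifications to preserve acyclicity. What we add is that both operations can be performed along divisors of exponent $1$, without creating a logarithmic pole, starting from a form whose integral is non-zero.

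\section{Preliminaries}

In this section we collect the facts that we need about principal value integrals and Bergman fans.

\subsection{Elementary properties}
\label{sec:elementary}

A divisor of exponent $1$ contributes the factor $1$ in Definition~\ref{def:PV}. We may therefore compute $\PV(X,\eta)$ from any simple normal crossings divisor that contains the support of $\dv \eta$. Such extra components are not removed when we form $U(\eta)$.

If $\eta$ and $\eta'$ are admissible forms on $X$ and $X'$, then $\eta \wedge \eta'$ is admissible on $X \times X'$. Its strata are products of strata, so
\begin{equation}
\label{eq:product}
	\PV(X \times X', \eta \wedge \eta') = \PV(X,\eta) \PV(X',\eta').
\end{equation}

The Hodge--Deligne polynomial extends to the ring in Definition~\ref{def:PV} by $\bL^{1/d} \mapsto (uv)^{1/d}$. Hence an element given by a non-zero rational function of $\bL^{1/d}$ is non-zero. Letting $u,v \to 1$ takes $\PV$ to $\PV^\topo$.

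\subsection{The $p$-adic integral}
\label{sec:padic}

Let $\eta$ be an admissible form defined over a $p$-adic field $K$ with residue field $\bF_q$. The compact manifold $X(K)$ is a disjoint union of coordinate polydiscs on which
\[
	|\eta| = c \prod_i |x_i|^{\alpha_i - 1} |dx|
\]
for a constant $c$. On each polydisc, one integrates for positive $\alpha_i$ and continues the result analytically in the $\alpha_i$. The sum of these values is $\PV\!\int_{X(K)}|\eta|$, and it does not depend on the choices \cite{LanglandsShelstad}.

Suppose that $X$ extends to a smooth projective scheme over the valuation ring, and that the divisor of $\eta$ on this scheme has relative simple normal crossings and no vertical component. We may then use the residue polydiscs, and $c = 1$ on each of them. The integral of $|x|^{\alpha-1}$ over the maximal ideal is $q^{-1}(q-1)/(q^\alpha-1)$, so
\begin{equation}
\label{eq:padic}
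	\PV\!\int_{X(K)} |\eta| = q^{-n} \sum_{I \subseteq J} \# D_I^\circ(\bF_q) \prod_{i \in I} \frac{q-1}{q^{\alpha_i}-1}.
\end{equation}

\subsection{Bergman fans and their subdivisions}
\label{sec:bergman}

We follow the conventions of \cite[Sections~2 and~9]{JKU}. Let $(\ell_e)_{e \in E}$ be pairwise non-proportional linear forms that span the dual of $\C^r$. Let $M$ be their matroid, and let $\barchi_M(q)$ be its reduced characteristic polynomial. For $w \in \R^E$, let $\wt_M(w)$ be the largest $w$-weight of a basis of $M$. The bases attaining this weight form a matroid $M_v$ that depends only on the class $v$ of $w$ in $\R^E/\R\bOne$. The \textbf{Bergman fan} is the set of $v$ for which $M_v$ has no loops. We write $N = \Z^E/\Z\bOne$, and $v_F \in N$ for the class of the indicator vector of $F \subseteq E$.

Fix a building set of $M$ that contains $E$. It determines a unimodular fan $\Sigma_0$ supported on the Bergman fan, with one ray $v_F$ for each member $F \neq E$. It also determines a wonderful model $Y_{\Sigma_0} \to \bP^{r-1}$ \cite{DeConciniProcesi}. The boundary of this model has simple normal crossings, with one component $D_v$ for each ray generator $v$ and one locally closed stratum $Y_\sigma$ for each cone $\sigma$. The function $\wt_M$ is linear on the preimage of each cone, and $M_v$ is equal to a fixed matroid $M_\sigma$ on the relative interior of $\sigma$. Moreover,
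\begin{equation}
\label{eq:strata}
	(\bL-1)^{\dim \sigma}\, [Y_\sigma] = \barchi_{M_\sigma}(\bL).
\end{equation}

The only case needed for our main results is that of a \textbf{circuit}, meaning $r+1$ hyperplanes in general position, with the building set that consists of $E$ and the singletons. Here $Y_{\Sigma_0} = \bP^{r-1}$, and the cones of $\Sigma_0$ are spanned by the sets $\{v_e\}_{e \in I}$ with $\# I \leq r-1$.

By a \textbf{subdivision} of $\Sigma_0$ we mean a fan $\Sigma$ obtained by a sequence of star subdivisions, each at the sum of the ray generators of a cone of dimension at least $2$. Blowing up the corresponding closed strata gives a smooth projective variety $Y_\Sigma$. Its boundary again has simple normal crossings, and its strata are indexed by the cones of $\Sigma$.

Equation \eqref{eq:strata} continues to hold for $\Sigma$. Indeed, consider one star subdivision, let $\sigma$ be a new cone, and let $\tau$ be the smallest old cone containing it. Then $M_\sigma = M_\tau$, and $Y_\sigma \to Y_\tau$ is a Zariski locally trivial bundle of split tori of dimension $\dim \tau - \dim \sigma$.

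\section{Principal value integrals as lattice sums}

In this section, we express the principal value integrals of an arrangement as sums over its Bergman fan, and we evaluate these sums for circuits. The results of this section are tools, and we do not claim them as new. Proposition~\ref{prop:latticesum} adapts the proof of \cite[Theorem~3.1]{JKU}. The behavior of principal value integrals under blow-ups is studied in general in \cite{Veys07}, and arrangements are treated in \cite{BudurShiZuo}.

\subsection{Independence of the subdivision}

Let $a \in \Q^E$ satisfy $\sum_e (a_e - 1) = -r$. Then
\[
	\eta_a = \prod_{e \in E} \ell_e^{\,a_e - 1} \cdot \sum_{i=1}^r (-1)^i x_i \, dx_1 \wedge \dots \wedge \widehat{dx_i} \wedge \dots \wedge dx_r
\]
is a multivalued form on $\bP^{r-1}$. We use the same symbol for its pullback to any $Y_\Sigma$. For $v$ in the Bergman fan with lift $w \in \R^E$, set
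\[
	\alpha(v) = \wt_M(w) + \sum_{e \in E} (a_e - 1) w_e.
\]
This is independent of the lift, and it is linear on each cone of $\Sigma_0$.

\begin{lemma}
\label{lem:exponent}
Let $v$ be a ray generator of a subdivision $\Sigma$. The exponent of $\eta_a$ along $D_v$ is $\alpha(v)$.
\end{lemma}

\begin{proof}
For $v = v_F$, the divisor $D_v$ is obtained by blowing up a linear space of codimension $\rk F$, which lies on exactly the hyperplanes in $F$. Its exponent is $\rk F + \sum_{e \in F}(a_e - 1) = \alpha(v_F)$. Now blow up the transverse intersection of $k$ divisors with exponents $\alpha_1, \dots, \alpha_k$. The form has order $(k-1) + \sum_i (\alpha_i - 1)$ along the exceptional divisor, so the new exponent is $\sum_i \alpha_i$. The lemma follows from the linearity of $\alpha$ on cones.
\end{proof}

We would like to write the integral of $\eta_a$ as $\sum_v \barchi_{M_v}(\bL)\, \bL^{-(r-1) - \alpha(v)}$, but this series diverges when $\alpha$ changes sign. We therefore introduce a variable $T_F$ for each ray $v_F$ of $\Sigma_0$. A lattice point $v$ of the Bergman fan is uniquely a combination $\sum_F k_F v_F$, with positive integer coefficients, of the generators of a cone of $\Sigma_0$. Set $T^v = \prod_F T_F^{k_F}$, and define
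\[
	Z(q,T) = q^{-(r-1)} \sum_{v} \barchi_{M_v}(q)\, T^v,
\]
where $v$ runs over these lattice points. The substitution $T_F \mapsto q^{-\rk F} T^{\# F}$ gives the reduced motivic zeta function of \cite{JKU}.

\begin{proposition}
\label{prop:latticesum}
The series $Z(q,T)$ is a rational function. Let $\Sigma$ be $\Sigma_0$ or a subdivision of it, and suppose that $\alpha$ is non-zero on every ray of $\Sigma$. Then $\eta_a$ is admissible on $Y_\Sigma$, and $\PV(Y_\Sigma,\eta_a)$ is obtained from $Z(q,T)$ by setting $T_F = q^{-\alpha(v_F)}$ and then $q = \bL$. In particular, it is the same for all such $\Sigma$.
\end{proposition}

\begin{proof}
The fan $\Sigma$ is unimodular, and $v \mapsto T^v$ is multiplicative on each of its cones. Summing over the relative interior of each cone gives
\[
	Z(q,T) = q^{-(r-1)} \sum_{\sigma \in \Sigma} \barchi_{M_\sigma}(q) \prod_{v} \frac{T^v}{1 - T^v},
\]
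where the product is over the ray generators of $\sigma$. The substitution sends $T^v$ to $q^{-\alpha(v)}$. No denominator becomes zero, so $Z(q,T)$ is regular at this point. By \eqref{eq:strata}, its value is
\[
	\bL^{-(r-1)} \sum_{\sigma \in \Sigma} [Y_\sigma] \prod_v \frac{\bL - 1}{\bL^{\alpha(v)} - 1}.
\]
By Lemma~\ref{lem:exponent} and Section~\ref{sec:elementary}, this is $\PV(Y_\Sigma,\eta_a)$.
\end{proof}

\subsection{The sum for a circuit}

For a circuit, the condition on $a$ is $\sum_e a_e = 1$, and $\alpha(v_e) = a_e$. The next formula is a motivic version of Dirichlet's integral.

\begin{proposition}
\label{prop:circuit}
Let $M$ be a circuit of rank $r \geq 2$, and suppose that $a_e \neq 0$ for all $e$. Then
\[
	\PV(\bP^{r-1},\eta_a) = \bL^{-r} \prod_{e \in E} \gamma(a_e).
\]
\end{proposition}

\begin{proof}
Scale the linear forms so that $\sum_e \ell_e = 0$. For $k \geq 1$, let $c_k$ be the class of the set of points of $\bP^{k-1}$ whose coordinates are all non-zero and sum to zero. Forgetting the last coordinate shows that $c_{k+1} = (\bL-1)^{k-1} - c_k$. Since $c_1 = 0$, we get
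\[
	\bL\, c_k = (\bL-1)^{k-1} + (-1)^k.
\]
The stratum indexed by $I \subsetneq E$ has class $c_{r+1-\#I}$. Set $x_e = (\bL^{a_e} - 1)^{-1}$ and $x_I = \prod_{e \in I} x_e$. Then
\[
	\bL^{r} \PV(\bP^{r-1},\eta_a) = (\bL-1)^{r} \sum_{I \subsetneq E} x_I + \sum_{I \subsetneq E} (-1)^{r+1-\#I} (\bL-1)^{\#I} x_I.
\]
Because $1 + x_e = \bL^{a_e} x_e$ and $\sum_e a_e = 1$, we have
\[
	\sum_{I \subsetneq E} x_I = \prod_{e \in E}(1 + x_e) - x_E = (\bL - 1)\, x_E.
\]
The first term above is therefore $(\bL-1)^{r+1} x_E$, which is the summand for $I = E$ missing from the second. Hence
\[
	\bL^{r} \PV(\bP^{r-1},\eta_a) = \prod_{e \in E} \big( (\bL-1)x_e - 1 \big) = \prod_{e \in E} \gamma(a_e). \qedhere
\]
\end{proof}

\section{An acyclic surface with non-zero integral}
\label{sec:surface}

In this section, we prove Theorem~\ref{thm:surface}. By Lemma~\ref{lem:exponent}, a ray with $\alpha(v) = 1$ gives a boundary divisor that is absent from $\dv \eta_a$. Inserting such a ray enlarges $U(\eta_a)$, while by Proposition~\ref{prop:latticesum} it does not change the integral. We will insert three such rays, chosen to form a basis of $N$.

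\subsection{The subdivision}

Let $\ell_1, \dots, \ell_4$ be the coordinates on the plane $\bP^2 = \{\ell_1 + \ell_2 + \ell_3 + \ell_4 = 0\} \subseteq \bP^3$. They form a circuit of rank $3$, and $\Sigma_0$ is the cone over the complete graph on the vertices $v_1, \dots, v_4$. We take
\[
	a = (5,\,-1,\,2,\,-5).
\]
The entries are integers with sum $1$, so $\theta = \eta_a$ is a single-valued rational $2$-form.

We subdivide three of the six two-dimensional cones by inserting the following rays, from left to right.
\[
\begin{array}{c|cccc|c|ccc}
v & v_1{+}v_2 & v_1{+}2v_2 & v_1{+}3v_2 & v_1{+}4v_2 & v_2{+}v_3 & v_3{+}v_4 & 2v_3{+}v_4 & 3v_3{+}v_4 \\
\hline
\alpha(v) & 4 & 3 & 2 & 1 & 1 & -3 & -1 & 1
\end{array}
\]
Each vector is the sum of the two generators of a cone that is present when it is inserted. We obtain a subdivision $\Sigma$ with twelve rays, and $Y = Y_\Sigma$ is obtained from $\bP^2$ by eight point blow-ups. The function $\alpha$ is non-zero on every ray. It takes the value $1$ on exactly three ray generators,
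\[
	w_1 = v_1 + 4v_2, \qquad w_2 = v_2 + v_3, \qquad w_3 = 3v_3 + v_4.
\]
Thus the support $D$ of $\dv \theta$ is the union of the nine curves $D_v$ with $v \notin \{w_1,w_2,w_3\}$. Each of these curves is isomorphic to $\bP^1$.

\begin{lemma}
\label{lem:tree}
The dual graph of $D$ is a tree.
\end{lemma}

\begin{proof}
The dual graph of all twelve curves is the complete graph on four vertices, with the edges $12$, $23$, and $34$ subdivided. Deleting $w_1$, $w_2$, and $w_3$ removes one interior vertex from each of these three edges. The remaining edges $13$, $14$, and $24$ form a path through all four original vertices. The dual graph of $D$ is this path with one chain attached at $v_1$ and another attached at $v_4$.
\end{proof}

\begin{lemma}
\label{lem:basis}
The nine components of $D$ form a $\Z$-basis of $\Pic Y$.
\end{lemma}

\begin{proof}
We first show that $w_1, w_2, w_3$ is a basis of $N \cong \Z^3$. In the quotient of $N$ by these vectors, we have $v_1 = -4v_2$, $v_3 = -v_2$, and $v_4 = 3v_2$. The relation $v_1 + v_2 + v_3 + v_4 = 0$ becomes $-v_2 = 0$, so the quotient is trivial.

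The complement of the twelve curves is open in $\bA^2$, so these curves generate $\Pic Y$. Each $u \in N^\vee = \{u \in \Z^4 \mid \sum_e u_e = 0\}$ gives a rational function $\prod_e \ell_e^{u_e}$, whose divisor on $Y$ is $\sum_v \langle u,v \rangle D_v$. Letting $u$ run over the basis dual to $w_1,w_2,w_3$, we see that each $D_{w_i}$ is linearly equivalent to an integer combination of the components of $D$. These nine components therefore generate $\Pic Y$, which is free of rank $1 + 8 = 9$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surface}}

\begin{proof}
By Lemma~\ref{lem:tree}, we have $H^0(D,\Z) = \Z$, $H^1(D,\Z) = 0$, and $H^2(D,\Z) = \Z^9$. The surface $Y$ has no odd cohomology, and $H^2(Y,\Z) = \Pic Y$. The restriction map $H^2(Y,\Z) \to H^2(D,\Z)$ sends a class to its intersection numbers with the components of $D$. The intersection form is unimodular by Poincar\'e duality, so Lemma~\ref{lem:basis} shows that this map is an isomorphism.

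The long exact sequence of the pair now gives $H^i(Y,D;\Z) = 0$ for $i \leq 3$ and $H^4(Y,D;\Z) = \Z$. By Lefschetz duality,
\[
	H_i(Y \setminus D,\Z) \cong H^{4-i}(Y,D;\Z),
\]
so $U(\theta) = Y \setminus D$ is $\Z$-acyclic. It is affine, because every smooth $\Q$-acyclic surface is affine \cite[Section~2]{Fujita}.

By Propositions~\ref{prop:latticesum} and~\ref{prop:circuit}, the form $\theta$ is admissible on $Y$, and
\[
	\PV(Y,\theta) = \PV(\bP^2,\theta) = \bL^{-3}\, \gamma(5)\gamma(-1)\gamma(2)\gamma(-5).
\]
The stated formula follows from
\[
	\gamma(-1) = -(\bL+1), \quad \gamma(2) = -\frac{\bL}{\bL+1}, \quad \gamma(5) = -\frac{\bL(\bL^4-1)}{\bL^5-1}, \quad \gamma(-5) = -\frac{\bL^6-1}{\bL^5-1}. \qedhere
\]
\end{proof}

\section{Removing the last cohomology group}

In this section, we prove Theorem~\ref{thm:suspension}, and we then deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:alldim}.

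\subsection{Proof of Theorem~\ref{thm:suspension}}

We use the notation of the theorem, and we divide the proof into three lemmas. Set
\[
	\xi = t^{-m}(t-1)^\beta\, dt, \qquad B = \bA^1 \setminus \{1\}, \qquad B^* = B \setminus \{0\}.
\]
The exponents of $\xi$ at $0$, $1$, and $\infty$ are $1-m$, $1+\beta$, and $m-1-\beta$. Since $m \geq 2$ and $\beta \notin \Z$, none of them is $0$ or $1$.

\begin{lemma}
\label{lem:U}
The form $\eta$ is admissible. The function $t$ defines a smooth morphism $U(\eta) \to B$, with
\[
	t^{-1}(B^*) = S \times B^* \qquad \text{and} \qquad t^{-1}(0) \cong \bA^m.
\]
If $S$ is affine, then so is $U(\eta)$.
\end{lemma}

\begin{proof}
The only component of $\dv(\theta \wedge \xi)$ through $(y,0)$ is $Y \times \{0\}$, which has coefficient $-m$. Blowing up a point in dimension $m+1$ has discrepancy $m$. Hence $\eta$ has order $0$ along the exceptional divisor $P \cong \bP^m$, and $\dv \eta$ is the strict transform of $\dv(\theta \wedge \xi)$. In particular, $\eta$ is admissible.

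It follows that $U(\eta)$ is the blow-up of $S \times B$ at $(y,0)$ with the strict transform of $S \times \{0\}$ removed. This is the chart of the blow-up on which $t$ generates the ideal of $P$, so it is affine over $S \times B$. If $x_1, \dots, x_m$ are local coordinates on $S$ centered at $y$, then $x_1/t, \dots, x_m/t, t$ are coordinates on $U(\eta)$ near $t^{-1}(0)$. Thus $t$ is smooth, and $t^{-1}(0)$ is the complement of a hyperplane in $P$.
\end{proof}

\begin{lemma}
\label{lem:cohomology}
We have $H^i(U(\eta),\cL(\eta)) = 0$ for all $i$. If $S$ is $\Z$-acyclic, then $U(\eta)$ has the integral cohomology of a circle.
\end{lemma}

\begin{proof}
Let $\cM$ be a complex local system of rank one on $B$. Because $t$ is smooth, it pulls back the Thom class of $\{0\} \subseteq B$ to the Thom class of $\bA^m \subseteq U(\eta)$. It therefore induces a map of long exact Gysin sequences
\[
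\begin{array}{ccccc}
H^{i-2}(\{0\},\cM) & \longrightarrow & H^i(B,\cM) & \longrightarrow & H^i(B^*,\cM) \\[2pt]
\big\downarrow & & \big\downarrow & & \big\downarrow \\[2pt]
H^{i-2}(\bA^m,t^*\cM) & \longrightarrow & H^i(U(\eta),t^*\cM) & \longrightarrow & H^i(S \times B^*,t^*\cM).
\end{array}
\]
For all $i$, the left arrow is an isomorphism because $\bA^m$ is contractible, and the right arrow is an isomorphism by the K\"unneth formula and the acyclicity of $S$. By the five lemma, the middle arrow is an isomorphism. When $S$ is $\Z$-acyclic, the same argument applies to the constant sheaf $\Z$. Since $B$ is homotopy equivalent to a circle, this proves the second statement.

On $U(\eta)$, the form $\eta$ is the product of $(t-1)^\beta$ with a single-valued form that has no zeros or poles. Hence $\cL(\eta) \cong t^*\cM$, where $\cM$ has monodromy $e^{2\pi i \beta} \neq 1$. A non-trivial local system of rank one on a circle has no cohomology, which proves the first statement.
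\end{proof}

\begin{lemma}
\label{lem:blowup}
We have
\[
	\PV(X,\eta) = \bL^{-2}\, \gamma(1-m)\, \gamma(1+\beta)\, \gamma(m-1-\beta)\, \PV(Y,\theta).
\]
\end{lemma}

\begin{proof}
In the sum defining $\bL^{m+1}\PV(Y \times \bP^1,\theta \wedge \xi)$, the point $(y,0)$ contributes $(\bL-1)/(\bL^{1-m}-1)$. On $X$, this point is replaced by $P = \bA^m \sqcup \bP^{m-1}$. The first piece lies in $U(\eta)$. The second lies on the strict transform of $Y \times \{0\}$, and on no other component of $\dv \eta$. Their total contribution is
\[
	\bL^m + \frac{\bL^m - 1}{\bL - 1} \cdot \frac{\bL - 1}{\bL^{1-m} - 1} = \frac{\bL - 1}{\bL^{1-m} - 1}.
\]
The blow-up therefore does not change the integral, and \eqref{eq:product} gives $\PV(X,\eta) = \PV(Y,\theta)\PV(\bP^1,\xi)$. The points $0$, $1$, $\infty$ form a circuit of rank $2$, so the last factor is given by Proposition~\ref{prop:circuit}.
\end{proof}

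Theorem~\ref{thm:suspension} is the combination of Lemmas~\ref{lem:U}, \ref{lem:cohomology}, and~\ref{lem:blowup}.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:suspension} to the pair $(Y,\theta)$ of Section~\ref{sec:surface} and the point
\[
	y = (1:1:-1:-1),
\]
which lies on none of the four lines. The resulting threefold $X$ is rational, is defined over $\Q$, and does not depend on $\beta$. Part (1) follows from Theorems~\ref{thm:surface} and~\ref{thm:suspension}. Part (2) follows from the same theorems and the identity
\[
	\bL^{-2}\, \gamma(-1)\gamma(1+\beta)\gamma(1-\beta) = \frac{(\bL+1)(\bL^\beta-1)^2}{\bL^{\beta}\,(\bL^{1+\beta}-1)(\bL^{1-\beta}-1)}.
\]

For part (3), we carry out the construction over $\Z$. Modulo every prime, the four lines are in general position, the point $y$ lies on none of them, and the points $0$, $1$, $\infty$ are distinct. Each of the nine blow-ups is thus the blow-up of a section over $\Z$. We obtain a smooth projective model of $X$ whose boundary has relative simple normal crossings. The formula for $\eta$ defines a non-zero multivalued form modulo every prime, so its divisor has no vertical component. Hence \eqref{eq:padic} holds for every $K$.

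The computations in Propositions~\ref{prop:latticesum} and~\ref{prop:circuit} and in Lemma~\ref{lem:blowup} use only decompositions into locally closed pieces and Zariski locally trivial bundles. All of these exist over $\bF_q$. The same computations therefore apply to numbers of $\bF_q$-points, with $q$ in place of $\bL$. No factor in the result vanishes, since $q > 1$ and $\beta \notin \Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alldim}]
The form $\zeta = z^{-2/3}(z-1)^{-2/3}\,dz$ on $\bP^1$ has exponent $1/3$ at $0$, $1$, and $\infty$. By Proposition~\ref{prop:circuit},
\[
	\PV(\bP^1,\zeta) = \bL^{-2}\gamma(1/3)^3 = (1 + \bL^{-1/3})^3.
\]
Take the product of $(X,\eta)$ with $n-3$ copies of $(\bP^1,\zeta)$. The product is rational, and the complement of the divisor of its form is affine. The local system has no cohomology by the K\"unneth formula. By \eqref{eq:product} and \eqref{eq:padic}, the motivic integral and all of the $p$-adic integrals are non-zero.
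\end{proof}

\section{Examples}

In this section, we check the non-vanishing directly at the level of Euler characteristics, and we show that the construction gives infinitely many threefolds.

\begin{example}
The dual graph of the divisor $D \subseteq Y$, with each vertex labeled by its exponent, is
\[
\begin{array}{ccccccccc}
2 & \text{---} & 5 & \text{---} & 4 & \text{---} & 3 & \text{---} & 2 \\
 & & | & & & & & & \\
-1 & \text{---} & -5 & \text{---} & -3 & \text{---} & -1. & &
\end{array}
\]
In $\PV^\topo(Y,\theta)$, the open stratum contributes $1$. A vertex of valence $k$ and exponent $\alpha$ contributes $(2-k)/\alpha$, and these terms add up to $-1$. The eight edges contribute
\[
	\frac{1}{10} + \frac{1}{20} + \frac{1}{12} + \frac{1}{6} - \frac{1}{25} + \frac{1}{5} + \frac{1}{15} + \frac{1}{3} = \frac{24}{25}.
\]
Thus $\PV^\topo(Y,\theta) = 24/25$, in agreement with Theorem~\ref{thm:surface}. On $\bP^1$ we have
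\[
	\PV^\topo(\bP^1,\xi) = -1 - 1 + \frac{1}{1+\beta} + \frac{1}{1-\beta} = \frac{2\beta^2}{1-\beta^2}.
\]
Therefore
\[
	\PV^\topo(X,\eta) = \frac{48\beta^2}{25(1-\beta^2)},
\]
which equals $16/25$ for $\beta = 1/2$. So the topological and Hodge-theoretic versions of Conjecture~\ref{conj} fail as well.
\end{example}

\begin{example}
Let $k \geq 5$ be odd, and take $a = (k,-1,2,-k)$ in Section~\ref{sec:surface}. Insert the rays
\[
	v_1 + jv_2 \quad (1 \leq j \leq k-1), \qquad v_2 + v_3, \qquad jv_3 + v_4 \quad (1 \leq j \leq \tfrac{k+1}{2}).
\]
Their exponents are $k-j$, $1$, and $2j-k$. None is zero, and only the last ray in each group has exponent $1$. The quotient of $N$ by these three vectors is cyclic of order $(k-3)/2$. Lemma~\ref{lem:tree} holds as before, and the proof of Lemma~\ref{lem:basis} shows that the components of $D$ form a basis of $\Pic Y \otimes \Q$. Hence $U(\theta)$ is $\Q$-acyclic, and
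\[
	\PV(Y,\theta) = \frac{(\bL^{k-1}-1)(\bL^{k+1}-1)}{\bL\,(\bL^k-1)^2}.
\]
Theorem~\ref{thm:suspension} turns each of these surfaces into a three-dimensional counterexample to Conjecture~\ref{conj}. The resulting threefolds have distinct Picard numbers.
\end{example}

\end{document}
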